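\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ov}{\overline}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the linear stability of the Abrikosov lattice]
{A short proof of the linear stability of the Abrikosov lattice on a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Germain, Schwinte and Thomann showed that, for the Lowest Landau Level equation on a strip, the flow linearized at the hexagonal lattice is stable and decays like $t^{-1/3}$, whereas rectangular lattices are unstable. We give a short, self-contained proof of both results. The stability, the quadratic vanishing of the dispersion relation and the nondegeneracy of its inflection points, which was previously checked on a graph, all follow from one estimate verified by hand.
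\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{The equation}
This note is about the Lowest Landau Level equation
\begin{equation}\label{LLL}\tag{LLL}
i\partial_t u=\Pi(|u|^2u),\qquad
\Pi u(z)=\frac1\pi e^{-|z|^2/2}\int_\C e^{\ov wz-|w|^2/2}u(w)\,dL(w),
\end{equation}
where $dL$ is the area measure. The unknown belongs to the space $\widetilde{\mathcal E}$ of polynomially bounded functions $u$ such that $e^{|z|^2/2}u(z)$ is entire. We write $z=x+iy$ throughout.

\subsection{Physical background}
Equation \eqref{LLL} models a Bose--Einstein condensate in fast rotation; see the survey \cite{Fetter}. The vortices of the condensate are the zeros of $u$. They form a hexagonal pattern, the Abrikosov lattice, whose small vibrations are called Tkachenko modes. Matveenko and Shlyapnikov \cite{MS} expressed the frequencies of these modes by double Gaussian sums, and the weights of their sums reappear in \eqref{defB} below.

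\subsection{Earlier mathematical results}
For the general theory of \eqref{LLL}, see \cite{ABN,GGT}. The Hessian of the energy at the hexagonal lattice is examined in \cite{Nier,Cheng} and \cite[Appendix H]{DS}, and the related Ginzburg--Landau problem in \cite{ST}.

The two theorems proved here are the main results of Germain, Schwinte and Thomann \cite{GST}. We know of no proof of them other than the original one.

\subsection{Theta series and vortex lattices}
Let $\gamma>0$ and $\tau=\tau_1+i\tau_2$ satisfy $\gamma^2\tau_2=\pi$. We consider the simply periodic functions
\[
\mathcal F_\gamma=\big\{u\in\widetilde{\mathcal E}:\ u(z+\gamma)=e^{i\gamma y}u(z)\big\},
\]
which are determined by their values on the strip $S_\gamma=\{-\gamma/2<x\le\gamma/2\}$. With $\beta=(2/(\pi\gamma^2))^{1/4}$, set
\[
\psi_n(z)=\beta\exp\Big(i\pi\tau n^2+\frac{2i\pi nz}{\gamma}+\frac{z^2-|z|^2}{2}\Big),
\qquad \Psi=\sum_{n\in\Z}\psi_n .
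\]
The function $\Psi$ is a Gaussian times a Jacobi Theta series, and its zeros form a translate of $\gamma(\Z+\tau\Z)$. This lattice is rectangular if $\tau_1=0$, and hexagonal if $\tau=e^{2i\pi/3}$. We always assume that $\tau_1\in\{0,-1/2\}$.

As we shall see, $e^{-i\lambda t}\Psi$ solves \eqref{LLL} for a suitable $\lambda\in\R$. Perturbing this solution into $e^{-i\lambda t}(\Psi+v)$ gives, at first order,
\begin{equation}\label{lin}
i\partial_tv+\lambda v=\Pi\big[2|\Psi|^2v+\Psi^2\ov v\big],\qquad v(0)=v_0 .
\end{equation}
Our normalization is that of \cite[Section 5]{GST}. Replacing $\Psi$ by $\rho\Psi$, with $\rho\in\C^*$, merely replaces $v(t)$ by $\rho\, v(|\rho|^2t)$.

For $v_0\in\mathcal F_\gamma\cap L^2(S_\gamma)$, equation \eqref{lin} has a unique global solution in this space (Proposition \ref{prop-system}). We write
\[
v=\sum_{n\in\Z}c_n(t)\psi_n,\qquad
f(t,\xi)=\sum_{n\in\Z}c_n(t)e^{-2i\pi n\xi},\qquad
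g(t,\xi)=\ov{f(t,-\xi)},
\]
and we denote by $f_0,g_0$ the values of $f,g$ at $t=0$. Norms in $\xi$ are taken on $[0,1]$. Implicit constants do not depend on $t$ or $v_0$.

\subsection{Results obtained}
In \textit{Section \ref{sec-strip}}, we reduce \eqref{lin} to a $2\times2$ system by a computation that covers both kinds of lattices. The first theorem is then almost immediate, and is proved in \textit{Section \ref{sec-rect}}.

\begin{theorem}[Rectangular lattices]\label{thm-rect}
Let $\gamma>0$ and $\tau=i\pi/\gamma^2$. There is $\omega>0$ such that the solution of \eqref{lin} with $v_0=\psi_0$ satisfies $\|v(t)\|_{L^2(S_\gamma)}\gtrsim e^{\omega t}$ for $t\ge0$.
\end{theorem}

In \textit{Section \ref{sec-hexa}}, we prove the main theorem \cite[Theorem 1.2]{GST}, together with its refinements \eqref{L2j} and \eqref{decay2} from \cite[Section 5.4]{GST}.

\begin{theorem}[The Abrikosov lattice]\label{thm-hexa}
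Let $\tau=e^{2i\pi/3}$ and $\gamma^2=2\pi/\sqrt3$. The dispersion relation $\mu=\sqrt{a^2-b^2}$, with $a,b$ given by \eqref{defab}, is smooth, $1$-periodic and positive outside $\Z$, and $\mu(\xi)\sim c\,\xi^2$ as $\xi\to0$ for some $c>0$. For $t>0$, the solutions of \eqref{lin} obey the following bounds.
\begin{enumerate}[$(i)$]
\item Stability:
\begin{equation}\label{L2}
\Big\|\frac{f+g}{\mu}\Big\|_{L^2}+\|f\|_{L^2}\lesssim
\Big\|\frac{f_0+g_0}{\mu}\Big\|_{L^2}+\|f_0\|_{L^2},
\end{equation}
and, for every $j\in\R$,
\begin{equation}\label{L2j}
\Big\|\frac{f+g}{\mu^{j+1}}\Big\|_{L^2}+\Big\|\frac{f-g}{\mu^{j}}\Big\|_{L^2}\lesssim
\Big\|\frac{f_0+g_0}{\mu^{j+1}}\Big\|_{L^2}+\Big\|\frac{f_0-g_0}{\mu^{j}}\Big\|_{L^2}.
\end{equation}
\item Decay:
\begin{equation}\label{decay1}
\|v(t)\|_{L^\infty(\C)}\lesssim t^{-1/3}
\Big(\Big\|\frac{f_0+g_0}{\mu}\Big\|_{H^1}+\|f_0\|_{H^1}\Big),
\end{equation}
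and, if $c_n(0)\in i\R$ for every $n$,
\begin{equation}\label{decay2}
\|v(t)\|_{L^\infty(\C)}\lesssim t^{-1/3}\|v_0\|_{L^1(S_\gamma)}.
\end{equation}
\end{enumerate}
\end{theorem}

The basis $(\psi_n)$, the unknowns $f\pm g$ and the use of van der Corput's lemma are taken from \cite{GST}, but no result of that paper is assumed.

The main simplification lies in the study of $\mu$. In \cite[Section 5]{GST}, the signs of $a$, $b$ and $a-b$ are obtained by three separate arguments, the last of which factors out $\sin^2(\pi\xi)$. The behavior at $0$ then comes from a fourth order expansion. The fact that $\mu''$ and $\mu'''$ have no common zero, which is responsible for the exponent $1/3$, is read from a plot. Here we factor $\mu$ itself, as a constant times $(1-\zeta)\sqrt{H(\zeta)}$ with $\zeta=\cos2\pi\xi$, and we compare $H$ with a quadratic polynomial on the circle $|\zeta|=2$. Thanks to the elementary identity \eqref{key}, this one rough comparison gives every property of $\mu$ that is needed.

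The other steps are shorter too. The reduction uses only a Laurent series and Gaussian integrals, in place of the periodized kernel, Poisson summation, Hermite expansions and the discussion of parities. Finally, \eqref{L2}--\eqref{decay2} all follow from the single formula \eqref{flow}.

\subsection{Perspectives}
The proof of Theorem \ref{thm-hexa} uses only that $\tau_1=-1/2$ and $e^{-\pi\tau_2}\le1/15$. The theorem therefore holds for every $\tau=-1/2+i\tau_2$ with $\tau_2\ge\sqrt3/2$ and $\gamma^2=\pi/\tau_2$. Thus the hexagonal lattice is not the only one that is linearly stable in $\mathcal F_\gamma$, which bears on a question raised in \cite[Section 1.6]{GST}. We do not address nonperiodic perturbations or nonlinear stability.

\section{(LLL) on a strip}\label{sec-strip}

\subsection{The basis $(\psi_n)$}
With $\kappa_n=\pi n/\gamma$, we have
\begin{equation}\label{psi}
\psi_n(z)=\beta\, e^{i\pi\tau_1n^2}\,e^{ix(y+2\kappa_n)}\,e^{-(y+\kappa_n)^2}.
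\end{equation}
In particular, $K=\sup_{z\in\C}\sum_n|\psi_n(z)|$ is finite, and $\sum c_n\psi_n\in\mathcal F_\gamma$ for every bounded sequence $(c_n)$.

\begin{lemma}\label{lem-basis}
Every $u\in\mathcal F_\gamma$ has a unique locally uniformly convergent expansion $u=\sum c_n\psi_n$, and
\[
\|u\|_{L^2(S_\gamma)}=\|c\|_{\ell^2},\qquad
\|u\|_{L^\infty(\C)}\le K\|c\|_{\ell^\infty},\qquad
\|c\|_{\ell^1}\le K\|u\|_{L^1(S_\gamma)} .
\]
\end{lemma}

\begin{proof}
The function $u/\psi_0$ is entire and $\gamma$-periodic. It is thus a Laurent series in $e^{2i\pi z/\gamma}$, which is the required expansion. We now integrate over $S_\gamma$, first in $x$, using \eqref{psi} and $\beta^2\gamma\int_\R e^{-2y^2}dy=1$. This gives $c_n=\int_{S_\gamma}u\,\ov{\psi_n}\,dL$ and, by Parseval's identity, the equality of norms. The two inequalities follow from the definition of $K$.
\end{proof}

\subsection{The nonlinear term}
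Set $q=e^{-\pi^2/\gamma^2}=e^{-\pi\tau_2}$, $\sigma=1/(\gamma\sqrt\pi)$ and, for $r,s\in\Z$,
\begin{equation}\label{defB}
B_{r,s}=\sigma e^{-2i\pi\tau_1rs}q^{r^2+s^2}=
\begin{cases}
\sigma q^{r^2+s^2}&\text{if }\tau_1=0,\\
\sigma(-1)^{rs}q^{r^2+s^2}&\text{if }\tau_1=-1/2.
\end{cases}
\end{equation}

\begin{lemma}\label{lem-cubic}
For $n,r,s\in\Z$, we have $\Pi\big(\psi_{n+r}\,\ov{\psi_{n+r+s}}\,\psi_{n+s}\big)=B_{r,s}\,\psi_n$.
\end{lemma}

\begin{proof}
Let $\kappa\in\R$ and $w=x'+iy'$. Since $\int_\R e^{px'-x'^2/2}dx'=\sqrt{2\pi}\,e^{p^2/2}$ for $p\in\C$,
\begin{align*}
\int_\R e^{\ov wz-|w|^2/2+ix'(y'+2\kappa)}dx'
&=\sqrt{2\pi}\,e^{-iy'z-y'^2/2+(z+iy'+2i\kappa)^2/2}\\
&=\sqrt{2\pi}\,e^{z^2/2+2i\kappa z-\kappa^2}e^{-(y'+\kappa)^2}.
\end{align*}
Hence, for any bounded continuous function $\chi$,
\begin{equation}\label{proj}
\Pi\big[e^{ix(y+2\kappa)}\chi(y)\big]
=\sqrt{2/\pi}\;e^{ix(y+2\kappa)}e^{-(y+\kappa)^2}\int_\R e^{-(y'+\kappa)^2}\chi(y')\,dy'.
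\end{equation}
By \eqref{psi}, the product in the statement has this form, with $\kappa=\kappa_n$ and
\[
\chi(y)=\beta^3e^{i\pi\tau_1(n^2-2rs)}e^{-(y+\kappa_{n+r})^2-(y+\kappa_{n+r+s})^2-(y+\kappa_{n+s})^2}.
\]
The four squares under the integral in \eqref{proj} add up to
\[
4\Big(y'+\kappa_n+\frac{\kappa_r+\kappa_s}2\Big)^2+\kappa_r^2+\kappa_s^2 .
\]
So this integral equals $\beta^3e^{i\pi\tau_1(n^2-2rs)}q^{r^2+s^2}\sqrt\pi/2$. As $\beta^2/\sqrt2=\sigma$, the lemma follows.
\end{proof}

\subsection{The linearized equation in the Fourier variable}
Writing $\theta=2\pi\xi$ and summing over $(r,s)\in\Z^2$, define $\lambda=\sum B_{r,s}$ and
\begin{equation}\label{defab}
a(\xi)=\sum B_{r,s}(\cos r\theta+\cos s\theta-1),\qquad
b(\xi)=\sum B_{r,s}\cos r\theta\cos s\theta .
\end{equation}
Then
\begin{align}
a-b&=-\sum B_{r,s}(1-\cos r\theta)(1-\cos s\theta),\label{minus}\\
a+b&=\sum B_{r,s}(\cos r\theta\cos s\theta+\cos r\theta+\cos s\theta-1).\label{plus}
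\end{align}

\begin{prop}\label{prop-system}
We have $\Pi(|\Psi|^2\Psi)=\lambda\Psi$. Equation \eqref{lin} is globally well-posed in $\mathcal F_\gamma\cap L^2(S_\gamma)$, and its solutions satisfy
\begin{equation}\label{system}
i\partial_t(f+g)=(a-b)(f-g),\qquad i\partial_t(f-g)=(a+b)(f+g).
\end{equation}
\end{prop}

\begin{proof}
The kernel of $\Pi$ has modulus $\pi^{-1}e^{-|z-w|^2/2}$, and $K<\infty$. Lemma \ref{lem-cubic} can therefore be applied term by term to expansions with bounded coefficients. This gives the first assertion, and turns \eqref{lin} into
\[
i\partial_tc_n=\sum_{r,s}B_{r,s}\big(2c_{n+r}-c_n+\ov{c_{n+r+s}}\big).
\]
The right-hand side is a bounded $\R$-linear operator on $\ell^2$, whence well-posedness. The Fourier transform of this equation is
\[
i\partial_tf=\sum_{r,s}B_{r,s}\big((2e^{ir\theta}-1)f+e^{i(r+s)\theta}g\big)=af+bg,
\]
because $B_{r,s}$ is symmetric and even in each index. Since $a$ and $b$ are real and even, we also have $i\partial_tg=-bf-ag$. Adding and subtracting gives \eqref{system}.
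\end{proof}

\section{Linearization at rectangular lattices}\label{sec-rect}

\begin{proof}[Proof of Theorem \ref{thm-rect}]
All the $B_{r,s}$ are positive, so $a-b<0$ outside $\Z$ by \eqref{minus}. On the other hand, $a(0)+b(0)=2\lambda>0$. Thus $b^2-a^2>0$ for small $\xi\ne0$, and $b^2-a^2\ge\omega^2$ on some interval $I\subset(0,1)$, for some $\omega>0$. If $v_0=\psi_0$, then $f_0=g_0=1$, and \eqref{system} gives
\[
f+g=2\cosh\big(t\sqrt{b^2-a^2}\big)\ge e^{\omega t}\quad\text{on } I .
\]
Therefore $2\|v(t)\|_{L^2(S_\gamma)}\ge\|f+g\|_{L^2}\ge|I|^{1/2}e^{\omega t}$.
\end{proof}

We also recover the fact that, for the square lattice, every $\xi\notin\Z$ is unstable. Indeed, the bracket in \eqref{plus} is $(1+\cos r\theta)(1+\cos s\theta)-2\ge-2$, and it equals $2$ for $r=s=0$. Since $q=e^{-\pi}$, we have $\sum_rq^{r^2}\le\frac{1+q}{1-q}<\sqrt2$, and so $a+b\ge2\sigma\big(2-(\sum_rq^{r^2})^2\big)>0$.

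\section{Linearization at the hexagonal lattice}\label{sec-hexa}

In this section $\tau_1=-1/2$ and $q=e^{-\pi\sqrt3/2}$. Since $\pi\sqrt3/2>2.72>\log15$,
\[
q\le1/15 .
\]

\subsection{Analysis of the dispersion relation}

\begin{prop}\label{prop-mu}
We have $a+b>0$ on $\R$. The function $\mu=\sqrt{a^2-b^2}$ is smooth, $1$-periodic and positive outside $\Z$, and $\mu(\xi)\sim c\,\xi^2$ at $0$ with $c>0$. Moreover, $\mu''$ and $\mu'''$ have no common zero.
\end{prop}

We work in the variable $\zeta=\cos\theta$. Let $T_r=T_{-r}$ be the Chebyshev polynomials, so that $T_r(\cos\theta)=\cos r\theta$. For $r\ge1$, let $F_r$ be the polynomial $q^{r^2-1}(1-T_r)/(1-\zeta)$; note that $F_1=1$. Then \eqref{minus} and \eqref{plus} read
\begin{equation}\label{factor}
a-b=4\sigma q^2(1-\zeta)^2\,U(\zeta),\qquad a+b=2\sigma\,V(\zeta),
\end{equation}
where
\[
U=\sum_{r,s\ge1}(-1)^{rs+1}F_rF_s,\qquad
V=\frac12\sum_{r,s\in\Z}(-1)^{rs}q^{r^2+s^2}(T_rT_s+T_r+T_s-1).
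\]
The recurrence $T_{r+1}=2\zeta T_r-T_{r-1}$, with $T_0=1$ and $T_1=\zeta$, gives by induction
\begin{equation}\label{cheb}
|T_r(\zeta)|\le|\zeta|\,(2|\zeta|+1)^{r-1}\qquad\text{for }r\ge1\text{ and }|\zeta|\ge1 .
\end{equation}
Both series thus converge uniformly on every circle $|\zeta|=R\ge2$. So $U$ and $V$ are entire, and they are real on $\R$. The proposition will follow from two lemmas.

\begin{lemma}\label{lem-H}
On $[-1,1]$, we have $V>0$, and $H=UV$ satisfies
\begin{equation}\label{crit}
|H'|+3|H''|+|H'''|<H .
\end{equation}
\end{lemma}

\begin{proof}
The nine terms of $V$ with $|r|,|s|\le1$ add up to
\[
P(\zeta)=1+4q\zeta+2q^2(1-2\zeta-\zeta^2).
\]

\noindent\underline{On the circle $|\zeta|=2$.} Put $d_r=q^{r^2}(1+|T_r(\zeta)|)$. Then $d_0=2$, $d_{\pm1}=3q$ and, by \eqref{cheb},
\[
\delta:=\sum_{r\ge2}d_r\le3\sum_{r\ge2}5^{r-1}q^{r^2}\le\frac{15q^4}{1-5q^5}\le16q^4 .
\]
Since $|1-\zeta|\ge1$, we have $|F_r|\le d_r/q$. The general term of $V$ is at most $d_rd_s/2$ in modulus. Hence
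\begin{align*}
|U-1|&\le(1+\delta/q)^2-1\le33q^3,\\
|V-P|&\le\tfrac12\big((2+6q+2\delta)^2-(2+6q)^2\big)\le5\delta\le6q^3 .
\end{align*}
In particular $|V|\le1+8q+18q^2+6q^3\le2$, and
\[
|H-P|\le|U-1|\,|V|+|V-P|\le72q^3\le1/45 .
\]

\noindent\underline{On the segment $[-1,1]$.} By the maximum principle, the bounds on $V-P$ and $H-P$ hold for $|\zeta|\le2$. Cauchy's inequalities on discs of radius $1$ then give $|(H-P)^{(k)}|\le k!/45$ on the segment. There we also have
\[
0\le P'\le4q,\qquad P\ge P(-1)\ge1-4q,\qquad P''=-4q^2,\qquad P'''=0 .
\]
Therefore $V\ge1-4q-6q^3>0$, and
\[
H-|H'|-3|H''|-|H'''|\ge1-8q-12q^2-\frac{1+1+6+6}{45}\ge\frac{23}{225}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-inflection}
Let $H$ be a real $C^3$ function satisfying \eqref{crit} on $[-1,1]$, and let $\phi(\theta)=(1-\cos\theta)\sqrt{H(\cos\theta)}$. Then $\phi''$ and $\phi'''$ have no common zero.
\end{lemma}

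\begin{proof}
Write $\phi(\theta)=M(\zeta)$, with $M=(1-\zeta)m$ and $m=\sqrt H$. By the chain rule,
\begin{align*}
\phi''&=\sin^2\theta\,M''-\cos\theta\,M',\\
\phi'''&=-\sin^3\theta\,M'''+3\sin\theta\cos\theta\,M''+\sin\theta\,M'.
\end{align*}
Eliminating $M''$, we find
\begin{equation}\label{key}
3\cos\theta\,\phi''-\sin\theta\,\phi'''=-(1+2\cos^2\theta)\,M'+\sin^4\theta\,M''' .
\end{equation}
It suffices to show that the right-hand side is positive. With $h_k=H^{(k)}/H$,
\[
\frac{m'}m=\frac{h_1}2,\qquad
\frac{m''}m=\frac{h_2}2-\frac{h_1^2}4,\qquad
\frac{m'''}m=\frac{h_3}2-\frac{3h_1h_2}4+\frac{3h_1^3}8 .
\]
Now $M'=-m+(1-\zeta)m'$ and $M'''=-3m''+(1-\zeta)m'''$. Since $0\le1-\zeta\le2$ and $|h_1|<1$, it follows that $-M'/m\ge1-|h_1|>0$ and
\[
\frac{M'''}m\ge-\frac32|h_2|\big(1+|h_1|\big)-|h_3|+\frac34h_1^2\big(1-|h_1|\big)\ge-3|h_2|-|h_3| .
\]
The right-hand side of \eqref{key} is thus at least $m\,(1-|h_1|-3|h_2|-|h_3|)$, which is positive by \eqref{crit}.
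\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-mu}]
By \eqref{factor} and Lemma \ref{lem-H}, we have $a+b>0$ and
\[
\mu(\xi)=2\sqrt2\,\sigma q\,(1-\cos2\pi\xi)\sqrt{H(\cos2\pi\xi)},
\]
where $H$ is smooth and positive on $[-1,1]$. This gives every assertion but the last, which is Lemma \ref{lem-inflection}.
\end{proof}

\subsection{Stability and decay}

\begin{proof}[Proof of Theorem \ref{thm-hexa}]
The statements about $\mu$ are in Proposition \ref{prop-mu}, which also shows that $\nu=\mu/(a+b)$ is smooth and comparable to $\mu$. For $\xi\in(0,1)$, set
\[
X=\frac{f+g}{\nu},\qquad Y=f-g,\qquad\text{so that}\qquad 2f=\nu X+Y .
\]
The system \eqref{system} becomes $i\partial_tX=\mu Y$, $i\partial_tY=\mu X$. Hence, for almost every $\xi$,
\begin{equation}\label{flow}
X\pm Y=e^{\mp it\mu}(X_0\pm Y_0).
\end{equation}

\noindent$(i)$ By \eqref{flow}, $|X|^2+|Y|^2$ does not depend on $t$. Uniformly in $\xi$, this quantity is comparable both to $|f+g|^2/\mu^2+|f|^2$ and to $|f+g|^2/\mu^2+|f-g|^2$. Integrating it against $d\xi$ gives \eqref{L2}, and integrating it against $\mu^{-2j}d\xi$ gives \eqref{L2j}.

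\medskip

\noindent$(ii)$ By Proposition \ref{prop-mu} and compactness, $[0,1]$ splits into finitely many intervals, on each of which $|\mu''|$ or $|\mu'''|$ has a positive lower bound. Adding a linear function to $\mu$ does not change these derivatives. Applying Lemma \ref{vdC} on each interval, we get
\begin{equation}\label{osc}
\sup_{n\in\Z}\Big|\int_0^1e^{2i\pi n\xi\mp it\mu(\xi)}h(\xi)\,d\xi\Big|\lesssim t^{-1/3}\|h\|_{H^1}
\end{equation}
for $t\ge1$. For $0<t\le1$ this bound is trivial. Next, \eqref{flow} gives
\begin{equation}\label{cn}
c_n(t)=\frac14\sum_\pm\int_0^1e^{2i\pi n\xi\mp it\mu}\,(\nu\pm1)(X_0\pm Y_0)\,d\xi .
\end{equation}
By Lemma \ref{lem-basis} and \eqref{osc},
\[
\|v(t)\|_{L^\infty(\C)}\le K\sup_n|c_n(t)|\lesssim t^{-1/3}\big(\|X_0\|_{H^1}+\|Y_0\|_{H^1}\big).
\]
This implies \eqref{decay1}, because $X_0=(a+b)(f_0+g_0)/\mu$ and $Y_0=2f_0-\nu X_0$.

Finally, assume that $v_0\in L^1(S_\gamma)$ and that all the $c_k(0)$ are purely imaginary. Then $g_0=-f_0$, so $X_0=0$ and $Y_0=2\sum_kc_k(0)e^{-2i\pi k\xi}$. We insert this series in \eqref{cn} and apply \eqref{osc} to each term, with $h=\nu\pm1$. This yields
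\[
\sup_n|c_n(t)|\lesssim t^{-1/3}\sum_k|c_k(0)|,
\]
and \eqref{decay2} follows from Lemma \ref{lem-basis}.
\end{proof}

\appendix

\section{Van der Corput's lemma}

Apart from basic complex and Fourier analysis, the only external result used above is the following one; see \cite[Chapter VIII, \S1.2, Proposition 2 and its corollary]{Stein}.

\begin{lemma}\label{vdC}
Let $k\ge2$, and let $\phi$ be a smooth real function on $[\xi_1,\xi_2]$ such that $|\phi^{(k)}|\ge\eta>0$. For $t>0$ and $h$ smooth,
\[
\Big|\int_{\xi_1}^{\xi_2}e^{it\phi(\xi)}h(\xi)\,d\xi\Big|
\le C_k(\eta t)^{-1/k}\Big(|h(\xi_2)|+\int_{\xi_1}^{\xi_2}|h'(\xi)|\,d\xi\Big),
\]
where $C_k$ depends only on $k$.
\end{lemma}

By density, the inequality extends to $h\in H^1$.

\end{document}
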